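\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[A Kadec-Pe{\l}czy\'nski dichotomy with a strong law]{A Kadec-Pe{\l}czy\'nski dichotomy with a strong law of large numbers for preduals of JBW$^*$-algebras and JBW$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We strengthen the subsequence splitting theorem for the predual of a JBW$^*$-algebra $M$. Every bounded sequence in $M_*$ has a subsequence $(\phi_{\tau(n)})$ for which there are mutually orthogonal projections $(p_n)$ and $\phi\in M_*$ such that:
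\begin{enumerate}[$(a)$]
\item $\xi_n:=\phi_{\tau(n)}-\phi_{\tau(n)}P_2(p_n)$ converges weakly to $\phi$;
\item the Ces\`aro means of every subsequence of $(\xi_n)$, and of every subsequence of $(\phi_{\tau(n)})$, converge to $\phi$ bilaterally almost uniformly.
\end{enumerate}
We prove the corresponding theorem for every JBW$^*$-triple. No trace and no hyperfiniteness are assumed. For semifinite von Neumann algebras we obtain one-sided almost uniform convergence.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe the subsequences of a bounded sequence in $L_1[0,1]$. By the splitting lemma, which goes back to M.I. Kadec and A. Pe{\l}czy\'nski \cite{KP}, some subsequence is the sum of a weakly convergent sequence and a disjointly supported one. By the theorem of J. Koml\'os \cite{Ko}, some subsequence obeys, together with all its subsequences, the strong law of large numbers. The second result is a substantial refinement of the first. The disjoint part tends to zero pointwise, and the real difficulty is to control the averages of the weakly convergent part almost everywhere.\smallskip

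The splitting lemma was extended to preduals of von Neumann algebras by N. Randrianantoanina \cite{Ra1} and by Y. Raynaud and Q. Xu \cite{RX}, and to preduals of JBW$^*$-algebras by F.J. Fern\'andez-Polo, A.M. Peralta and M.I. Ram\'irez \cite{FPR}. The conjecture closing \cite{FPR}, which concerns JBW$^*$-triples, was settled by Peralta and H. Pfitzner \cite{PP1}; see \cite{HKPP1} for its relation to measures of weak non-compactness.\smallskip

Less is known about the refinement. Peralta and Pfitzner \cite{PP2} proved that, after a further extraction, the means of the weakly convergent part converge in norm, and the means of the whole subsequence converge in the abstract measure topology. As they point out, this is a \emph{weak} law of large numbers. A strong law was obtained by Randrianantoanina \cite{Ra2} for tracial von Neumann algebras under a hyperfiniteness assumption. J. Huang and Y. Zhu \cite{HZ} recently removed hyperfiniteness from several other subsequence theorems, which concern norm estimates.\smallskip

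In this paper we obtain the splitting together with the \emph{strong} law, with no restriction on the algebra or triple. We show (Theorem \ref{t algebra}) that every bounded sequence $(\phi_n)$ in the predual of a JBW$^*$-algebra $M$ admits a subsequence $(\phi_{\tau(n)})$, mutually orthogonal projections $(p_n)$ and $\phi\in M_*$ such that:
\begin{enumerate}[$(a)$]
\item $\xi_n:=\phi_{\tau(n)}-\phi_{\tau(n)}P_2(p_n)$ converges weakly to $\phi$;
\item whenever $n_1<n_2<\cdots$, both $\frac1n\sum_{i\le n}\xi_{n_i}$ and $\frac1n\sum_{i\le n}\phi_{\tau(n_i)}$ converge to $\phi$ bilaterally almost uniformly.
\end{enumerate}
Statement $(a)$ is the main theorem of \cite{FPR}, which we use; the improvement is $(b)$. The convergence in $(b)$ is defined without a trace (Definition \ref{d bau}). It is the usual bilateral almost uniform convergence when there is a finite trace, and almost everywhere convergence in $L_1[0,1]$. Theorem \ref{t triple} strengthens the main result of \cite{PP1} in the same way for all JBW$^*$-triples. For semifinite von Neumann algebras we prove that the convergence can be made one-sided (Theorem \ref{t trace}), although one-sided convergence fails for $L_1$-bounded martingales \cite{HR}.\smallskip

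Without a trace there is no Borel--Cantelli lemma for projections, since two projections close to $1$ may have infimum $0$. We therefore build a decreasing sequence of projections, each one chosen inside the previous one by a maximal inequality. Section 2 contains the preliminaries, and Section 3 carries out this construction. The dichotomy theorems are proved in Section 4, and Section 5 treats algebras with a trace.

\subsection{Background and notation}

We refer to \cite{AS,HS} for JBW$^*$-algebras and to \cite{CR,FR} for JBW$^*$-triples. We write $Q(a,b)x=\{a,x,b\}$ and $Q(a)=Q(a,a)$. The Peirce projections of a tripotent $e$ in a JBW$^*$-triple $W$ are $P_j(e)$, with ranges $W_j(e)$. An \emph{inner ideal} is a subspace $J$ with $\{J,W,J\}\subseteq J$. For $\rho\in W_*$ with support tripotent $s(\rho)$ we put $\|x\|_\rho^2=\rho\{x,x,s(\rho)\}$. These seminorms define the strong$^*$ topology, for which the triple product is jointly continuous on bounded sets.\smallskip

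Let $M$ be a JBW$^*$-algebra. If $\rho\in M_*$ is positive, then $\|x\|_\rho^2=\rho(x\circ x^*)$. If $\omega$ is a faithful normal state, then $\|\cdot\|_\omega$ induces the strong$^*$ topology on bounded sets. For a projection $e$, the map $P_2(e)$ is positive and $M_2(e)$ is a JBW$^*$-algebra with unit $e$. Given hermitian $\theta,\rho\in M_*$, we write
$$\theta\le_e\rho\quad\text{if}\quad\theta(x)\le\rho(x)\ \text{ for all } x\in M_2(e)^+ .$$
This relation persists when $e$ is decreased. As in \cite{FPR}, $|\theta|$ is the sum of the four positive functionals in the Jordan decompositions of the real and imaginary parts of $\theta\in M_*$. Thus $|\theta(x)|\le|\theta|(x)$ for $x\ge0$, and $|\theta|$ has the same norm as $\theta$ when $\theta$ is hermitian. Spectral projections are denoted by $\ind_A(x)$.

\section{Preliminaries: Weak Compactness and Almost Uniform Convergence}

We begin with the published results on which our arguments rest.

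\begin{theorem}\label{t split}
\begin{enumerate}[$(a)$]
\item \cite[Corollary 4.3]{FPR} Every bounded sequence in the predual of a JBW$^*$-algebra has a subsequence $(\phi_n)$ such that $\{\phi_n-\phi_nP_2(p_n):n\in\N\}$ is relatively weakly compact for some mutually orthogonal projections $p_n$.
\item \cite[Theorem 6.1]{PP1} Every bounded sequence in the predual of a JBW$^*$-triple has a subsequence which is the sum of a weakly convergent sequence and a sequence of functionals with mutually orthogonal support tripotents. $\hfill\Box$
\end{enumerate}
\end{theorem}

If $K$ is relatively weakly compact in the predual of a JBW$^*$-algebra, then by \cite[Theorem 1.5]{Pe} there is a normal state $\psi$ such that $\sup_{\rho\in K}|\rho(x)|\to0$ as $\|x\|_\psi\to0$, $\|x\|\le1$. Hence, for any faithful normal state $\omega$ and for projections $q$,
\begin{equation}\label{eq ac}
\sup_{\rho\in K}|\rho(q)|\longrightarrow0\quad\text{as }\omega(q)\to0 .
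\end{equation}

\begin{theorem}\label{t structure} Let $W$ be a JBW$^*$-triple.
\begin{enumerate}[$(a)$]
\item \cite[Proposition 9.2]{HKPP1} $W$ is an $\ell_\infty$-sum of a JBW$^*$-algebra, a triple $pV$ with $p$ a projection in a von Neumann algebra $V$, and a family of triples $L_\infty(\mu,C)$ with $\mu$ a probability measure and $C$ a finite-dimensional Cartan factor.
\item \cite[Proposition 5.10.137]{CR} $W$ is isomorphic to a weak$^*$-closed subtriple of a JBW$^*$-algebra.
\item \cite{HKPP2} For every weak$^*$-to-weak continuous linear operator $T$ from $W$ into a Hilbert space there is $\rho\in W_*$ with $\|Tx\|\le\|x\|_\rho$ for all $x$. In particular, a finite sum $\sum_i\|\cdot\|_{\rho_i}^2$ is dominated by a single $\|\cdot\|_\rho^2$. $\hfill\Box$
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l cs} If $\sigma$ is a positive functional on a JBW$^*$-algebra $M$ and $e$ is a projection, then
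$$|\sigma(x-P_2(e)x)|\le5\,\|\sigma\|^{1/2}\sigma(1-e)^{1/2}\|x\|\qquad(x\in M).$$
\end{lemma}

\begin{proof} Put $q=1-e$. Expanding $P_2(e)x=2e\circ(e\circ x)-e\circ x$ gives $x-P_2(e)x=q\circ(3x-2q\circ x)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

In the absence of a trace, a normal functional has no uniform norm. We use domination by a fixed positive functional instead.

\begin{definition}\label{d bau} Let $M$ be a JBW$^*$-algebra. A sequence $(\theta_n)$ in $M_*$ converges to $\theta\in M_*$ bilaterally almost uniformly (b.a.u.) if, for every positive $\chi\in M_*$ and $\eps>0$, there are a projection $e$ with $\chi(1-e)<\eps$, a positive $\rho\in M_*$ and positive numbers $\delta_n\to0$ such that
\begin{equation}\label{eq bau}
|(\theta_n-\theta)(x)|\le\delta_n\,\rho(x)\qquad(x\in M_2(e)^+,\ n\in\N).
\end{equation}
\end{definition}

\begin{remark}\label{r usual}\rm
Let $M$ be a von Neumann algebra with a faithful normal finite trace, and let $\theta_n-\theta=\tr(x_n\,\cdot)$. The customary definition \cite[Definition 6.1]{JX} asks for projections $e$ with $\tr(1-e)$ arbitrarily small and $\|ex_ne\|\to0$. This gives \eqref{eq bau} with $\rho=\tr+\sum_{n\le n_0}|\theta_n-\theta|$ for a suitable $n_0$. Conversely, assume \eqref{eq bau} with $\rho=\tr(h\,\cdot)$, and put $e'=e\wedge\ind_{[0,\lambda]}(h)$. Then $\|e'x_ne'\|\le2\lambda\delta_n$ and $\tr(1-e')\le\tr(1-e)+\tr(h)/\lambda$. So the two definitions agree.
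\end{remark}

\begin{remark}\label{r diagonal}\rm
Suppose that the Ces\`aro means of $(\theta_i)_{i>t}$ satisfy \eqref{eq bau} with limit $0$. Then the means of $(\theta_i)_{i\ge1}$ do too, with the same $e$: replace $\rho$ by $\rho+\sum_{i\le t}|\theta_i|$, and $\delta_n$ by $\delta_{n-t}+1/n$ (by $1/n$ if $n\le t$). Thus finitely many terms are immaterial, and we may use diagonal subsequences.
\end{remark}

\section{A strong law for weakly null sequences of normal functionals}

The aim of this section is Theorem \ref{t null}, for which we need three lemmas. The first is a maximal inequality for an arbitrary bounded sequence of positive functionals. Its variational proof is modelled on F.J. Yeadon's proof of the maximal ergodic theorem \cite{Ye}, which was adapted to non-tracial algebras in \cite{BS}. Here there is no transformation, and Ramsey's theorem provides a substitute for stationarity. For an earlier use of Ramsey theory with Ces\`aro means, see \cite{EM}.

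\begin{lemma}\label{l max} Let $D$ be a JBW$^*$-algebra, $f\in D$ a projection, $\omega\in D_*$ positive, $\eta,\lambda>0$ and $L\in\N$. Let $I\subseteq\N$ be infinite, and let $r_k\in D_*$ $(k\in I)$ be positive with $\|r_k\|\le\eta$. Then there is an infinite $I'\subseteq I$ such that, for all $k_1<\dots<k_L$ in $I'$, some projection $e\le f$ satisfies
$$\omega(f-e)\le\frac{4\eta}{\lambda}\qquad\text{and}\qquad r_{k_1}+\dots+r_{k_l}\le_e l\lambda\,\omega\quad(1\le l\le L).$$
\end{lemma}

\begin{proof} Working in $D_2(f)$, we may assume that $f=1$. Put $h_k=r_k-\lambda\omega$. The set $\Delta=\{(x_1,\dots,x_L):x_l\ge0,\ \sum_lx_l\le1\}$ is weak$^*$-compact, so we can define
$$V(k_1,\dots,k_L)=\max_{(x_l)\in\Delta}\ \sum_{l=1}^L(h_{k_1}+\dots+h_{k_l})(x_l).$$
The function $V$ is bounded. By Ramsey's theorem, it oscillates by at most $\eta$ on the increasing $L$-tuples from some infinite $I'\subseteq I$.

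Take $k_1<\dots<k_L$ in $I'$, and any $k_{L+1}>k_L$ in $I'$. Let $(x_l)$ be a maximiser for $V(k_1,\dots,k_L)$, and put $x=\sum_lx_l$. Since $(x_2,\dots,x_L,0)\in\Delta$,
\begin{align*}
V(k_1,\dots,k_L)&=h_{k_1}(x)+\sum_{l=2}^L(h_{k_2}+\dots+h_{k_l})(x_l)\\
&\le h_{k_1}(x)+V(k_2,\dots,k_{L+1}).
\end{align*}
Therefore $h_{k_1}(x)\ge-\eta$, and so $\lambda\omega(x)\le2\eta$.

Let $e=\ind_{[0,1/2]}(x)$. As $1-e\le2x$, we get $\omega(1-e)\le4\eta/\lambda$. If $0\le y\le e/2$, then $y\le1-x$, so replacing one coordinate $x_l$ by $x_l+y$ gives another point of $\Delta$. By maximality, $(h_{k_1}+\dots+h_{k_l})(y)\le0$. Every element of $D_2(e)^+$ is a positive multiple of such a $y$.
\end{proof}

The next lemma replaces truncation. For related approximations in von Neumann algebras, see \cite[Proposition 4.13]{RX} and \cite[\S2]{HZ}.

\begin{lemma}\label{l approx} Let $\omega$ be a faithful normal state on a JBW$^*$-algebra $M$. Let $(\theta_k)$ be a weakly null sequence of hermitian functionals in $M_*$ with $\pm\theta_k\le\rho_k$, where $\{\rho_k:k\in\N\}$ is relatively weakly compact in $M_*$. Given $\eta>0$, there are $\Lambda>0$, an infinite $I\subseteq\N$ and a weakly null sequence $(b_k)_{k\in I}$ of hermitian normal functionals with $\pm b_k\le\Lambda\omega$ and $\|\theta_k-b_k\|\le\eta$.
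\end{lemma}

\begin{proof} Choose $C>\sup_k\|\rho_k\|$. Each $\theta_k$ is the difference of the positive functionals $\frac12(\rho_k\pm\theta_k)$, whose sum is $\rho_k$; in particular $\|\theta_k\|\le C$. Consider on $M_{sa}$ the seminorm
$$\nu(x)=\inf\{\omega(y):y\in M_{sa},\ \pm x\le y\}.$$
Suppose that $\|x\|\le1$ and $\pm x\le y$. Let $\delta>0$ and $e=\ind_{[0,\delta]}(y)$. Then $\|P_2(e)x\|\le\delta$ and $\omega(1-e)\le\omega(y)/\delta$. By Lemma \ref{l cs},
$$|\theta_k(x)|\le C\delta+10\,C^{1/2}\rho_k(1-e)^{1/2}.$$
Fixing a small $\delta$ and using \eqref{eq ac}, we find $t>0$ such that $|\theta_k(x)|\le\eta/2$ for all $k$ whenever $\|x\|\le1$ and $\nu(x)<t$. Consequently
$$|\theta_k(x)|\le\tfrac\eta2\|x\|+\tfrac Ct\,\nu(x)\qquad(x\in M_{sa}).$$

The Hahn--Banach theorem, applied to the diagonal of $M_{sa}\oplus M_{sa}$, gives hermitian functionals $b'_k$ with $|b_k'(x)|\le\frac Ct\nu(x)$ on $M_{sa}$ and $\|\theta_k-b'_k\|\le\eta/2$. Since $\nu(x)\le\omega(x)$ for $x\ge0$, we have $\pm b'_k\le\frac Ct\omega$. This order interval is weak$^*$-compact in $M^*$ and consists of normal functionals, so it is weakly compact in $M_*$. Thus $(b'_k)$ converges weakly to some $b$ along an infinite set $I$. As $(\theta_k)$ is weakly null, $\|b\|\le\eta/2$. Take $b_k=b_k'-b$ and $\Lambda=2C/t$.
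\end{proof}

\begin{lemma}\label{l bounded} Let $\omega$ be a normal state on a JBW$^*$-algebra $M$, and let $(b_k)$ be a weakly null sequence of hermitian normal functionals with $\pm b_k\le\Lambda\omega$. Given $\gamma>0$, there are an infinite $I\subseteq\N$ and $N_0\in\N$ with the following property. For all $N\ge N_0$ and $k_1<k_2<\cdots$ in $I$, there is a positive $\sigma\in M_*$ such that $\|\sigma\|\le\gamma$ and
$$\pm(b_{k_1}+\dots+b_{k_l})\le(N+l)\,\sigma\qquad(l\in\N).$$
\end{lemma}

\begin{proof} For $x\in M_{sa}$ we have $|b_k(x)|\le\Lambda\omega(|x|)\le\Lambda\|x\|_\omega$. So $b_k$ is represented by a vector $v_k$, with $\|v_k\|\le\Lambda$, in the real Hilbert space associated with $(M_{sa},\|\cdot\|_\omega)$. The sequence $(v_k)$ is weakly null. Choose $I$ so that the inner product of its $l$-th vector with each earlier one has modulus at most $4^{-l}\Lambda^2$. Then, for every finite $F\subseteq I$,
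$$\Big\|\sum_{k\in F}b_k\Big\|\le\Big\|\sum_{k\in F}v_k\Big\|\le2\Lambda|F|^{1/2}.$$
Write $B_l=b_{k_1}+\dots+b_{k_l}$, and define
$$\sigma=\sum_{m=1}^\infty\frac{|B_{m^4}|}{N+m^4}+15\Lambda N^{-1/4}\omega .$$
If $m^4\le l<(m+1)^4$, then $l-m^4\le15m^3\le15N^{-1/4}(N+l)$. Hence
$$\pm B_l\le|B_{m^4}|+(l-m^4)\Lambda\omega\le(N+l)\sigma .$$
Finally, $\|\sigma\|\le2\Lambda\sum_m m^2/(N+m^4)+15\Lambda N^{-1/4}$, and this bound tends to $0$ as $N\to\infty$.
\end{proof}

To treat triples later, we must be able to choose the projections in a subalgebra. We call $(M,D,E)$ a \emph{system of finite index} if $D$ is a JBW$^*$-subalgebra of the JBW$^*$-algebra $M$ containing its unit, and $E$ is a positive weak$^*$-continuous projection of $M$ onto $D$ such that, for some constant $\kappa$,
$$E(a\circ x)=a\circ E(x)\quad(a\in D,\ x\in M),\qquad x\le\kappa E(x)\quad(x\in M^+).$$
The basic example is $(M,M,\mathrm{id})$. For each projection $e\in D$, the map $E$ commutes with $P_2(e)$. Hence $(M_2(e),D_2(e),E)$ is again a system of finite index. Moreover, if $r=rE$ and $r'=r'E$, then the relation $r\le_er'$ holds on $M$ as soon as it holds on $D$.

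\begin{proposition}\label{p core} Let $(M,D,E)$ be a system of finite index, $\omega=\omega E$ a faithful normal state, and $(\theta_k)$ as in Lemma \ref{l approx}. Then there is an infinite $K\subseteq\N$ with the following property. For all $k_1<k_2<\cdots$ in $K$ and $\eps>0$, there are a projection $e\in D$ with $\omega(1-e)<\eps$, a positive $\rho\in M_*$ and $\delta_n\to0$ such that
$$\pm\frac1n\sum_{i=1}^n\theta_{k_i}\le_e\delta_n\,\rho\qquad(n\in\N).$$
\end{proposition}

\begin{proof} For $j=1,2,\dots$ in turn, apply Lemma \ref{l approx} with $\eta=16^{-j}/\kappa$ and Lemma \ref{l bounded} with $\gamma=4^{-j}$, each time to the subsequence obtained before. Pass to a diagonal subsequence and relabel. We obtain integers $1\le N_1<N_2<\cdots$ and hermitian functionals $b_k^j$ $(k\ge j)$ such that:
\begin{enumerate}[$(1)$]
\item the positive functionals $r_k^j:=\kappa\,|\theta_k-b_k^j|\,E$ satisfy $\pm(\theta_k-b_k^j)\le r_k^j$ and $\|r_k^j\|\le16^{-j}$;
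\item whenever $j\le g_1<g_2<\cdots$, there is a positive $\sigma\in M_*$ with $\|\sigma\|\le4^{-j}$ and $\pm\sum_{i\le l}b^j_{g_i}\le(N_j+l)\sigma$ for all $l$.
\end{enumerate}

Put $L_j=N_{j+1}-N_j$. Let $f\in D$ be a projection, and let $G=\{g_1<\dots<g_{L_j}\}$ with $g_1\ge j$. We say that a projection $e\in D$ is \emph{good for} $(j,f,G)$ if
$$e\le f,\qquad\omega(f-e)\le4^{1-j},\qquad\sum_{i\le l}r^j_{g_i}\le_e l\,4^{-j}\omega\quad(1\le l\le L_j).$$
We construct finite sets $\{1\}=\mathcal P_1\subseteq\mathcal P_2\subseteq\cdots$ of projections in $D$, and infinite sets $K_1\supseteq K_2\supseteq\cdots$ whose minima $m_t=\min K_t$ increase strictly, so that for all $j\le t$ and $f\in\mathcal P_t$:
\begin{enumerate}[$(i)$]
\item for every $G\subseteq K_t$ with $|G|=L_j$, there is a projection good for $(j,f,G)$;
\item if $G\subseteq\{m_1,\dots,m_t\}$ and there is a projection good for $(j,f,G)$, then $\mathcal P_{t+1}$ contains one.
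\end{enumerate}
Given $\mathcal P_t$, we obtain $K_t$ inside $K_{t-1}\setminus\{m_{t-1}\}$ (inside $\N$ if $t=1$) by finitely many applications of Lemma \ref{l max}, with $\eta=16^{-j}$ and $\lambda=4^{-j}$. Condition $(ii)$ then requires adding only finitely many projections. Set $K=\{m_t:t\in\N\}$.

Let $k_i=m_{t_i}$ with $t_1<t_2<\cdots$, and choose $j_0$ with $\sum_{j\ge j_0}4^{1-j}<\eps$. Put $G_j=\{k_i:N_j<i\le N_{j+1}\}$ and $e_{j_0-1}=1$. Suppose that $j\ge j_0$ and $e_{j-1}\in\mathcal P_t$ for $t=t_{N_j}+1$. Then $j\le t$ and $G_j\subseteq K_t$, so by $(i)$ there is a projection good for $(j,e_{j-1},G_j)$. By $(ii)$, applied with $t'=t_{N_{j+1}}$, we can choose such a projection $e_j$ in $\mathcal P_{t'+1}$. This continues the induction. The projections $e_j$ decrease to some $e\in D$ with $\omega(1-e)<\eps$.

Let $\sigma_j$ be given by $(2)$ for the indices $(k_i)_{i>N_j}$, and define
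$$\rho=\sum_{i\le N_{j_0}}|\theta_{k_i}|+\sum_{j\ge j_0}2^j(\sigma_j+4^{-j}\omega).$$
The series converges in norm. By $(1)$, $(2)$ and the choice of $e_j$, for $j\ge j_0$ and $1\le l\le L_j$ we have
$$\pm\sum_{i=N_j+1}^{N_j+l}\theta_{k_i}\le_e(N_j+l)(\sigma_j+4^{-j}\omega)\le(N_j+l)\,2^{-j}\rho .$$
Adding over the blocks which meet $\{1,\dots,n\}$ gives the assertion with
$$\delta_n=\frac1n+\sum_{j\ge j_0}2^{-j}\min\{1,N_{j+1}/n\},$$
which tends to $0$ by dominated convergence.
\end{proof}

A weakly null sequence need not be dominated by a weakly compact sequence of positive functionals. The splitting theorem lets us dispense with that hypothesis.

\begin{theorem}\label{t null} Let $(M,D,E)$ be a system of finite index. Every weakly null sequence $(\theta_k)$ in $M_*$ has a subsequence such that the Ces\`aro means of each further subsequence converge to $0$ b.a.u., and the projections in Definition \ref{d bau} can be taken in $D$.
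\end{theorem}

\begin{proof} We may assume that the $\theta_k$ are hermitian. Indeed, $M\oplus M$, with the diagonal copy of $D$ and the map $(x,y)\mapsto\frac12(E(x+y),E(x+y))$, is a system of finite index. If $\theta_k=\theta_k'+i\theta_k''$ with $\theta_k',\theta_k''$ hermitian, the result for $(x,y)\mapsto\theta_k'(x)+\theta_k''(y)$ implies the result for $\theta_k$.

Put $\rho_k=\kappa|\theta_k|E$, so that $\pm\theta_k\le\rho_k=\rho_kE$. Leaving aside the case where all $\theta_k$ vanish, let $\omega$ be the state proportional to $\sum_k2^{-k}\rho_k$. Let $s\in D$ be the support of $\omega|_D$. Since $\omega=\omega E$ and $x\le\kappa E(x)$ for $x\ge0$, the state $\omega$ is faithful on $M_2(s)$. The positive functionals $\rho_k\pm\theta_k$ vanish at $1-s$, so $\theta_k=\theta_kP_2(s)$ by Lemma \ref{l cs}. For a projection $e\le s$, the map $P_2(s)$ sends $M_2(e+1-s)^+$ into $M_2(e)^+$. Hence \eqref{eq bau} for $(e,\rho)$ in $M_2(s)$ yields \eqref{eq bau} for $(e+1-s,\rho P_2(s))$ in $M$. We may therefore assume that $\omega$ is faithful. It then suffices to consider $\chi=\omega$ in Definition \ref{d bau}.

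Apply Theorem \ref{t split}$(a)$ to $(\rho_k|_D)$. After passing to a subsequence, there are mutually orthogonal projections $p_k\in D$ such that the functionals $\rho_k-\rho_kP_2(p_k)$ form a relatively weakly compact set in $D_*$. Composing with $E$, we see that the same holds in $M_*$. The projections $f_m=1-\sum_{k\ge m}p_k$ increase to $1$, and $P_2(p_k)$ vanishes on $M_2(f_m)$ for $k\ge m$. So the restrictions of the $\rho_k$ to $M_2(f_m)$ form a relatively weakly compact set.

Apply Proposition \ref{p core} successively in each non-zero $M_2(f_m)$, with the normalised restriction of $\omega$, and take a diagonal subsequence. Given a further subsequence and $\eps>0$, choose $m$ with $f_m\neq0$ and $\omega(1-f_m)<\eps/2$. The proposition and Remark \ref{r diagonal} give a projection $e\le f_m$ in $D$ with $\omega(f_m-e)<\eps/2$ for which the means satisfy \eqref{eq bau}. The dominating functional is extended to $M$ by composition with $P_2(f_m)$.
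\end{proof}

\section{A dichotomy with a strong law for general bounded sequences}

We first prove the announced improvement of the main theorem of \cite{FPR}.

\begin{theorem}\label{t algebra} Let $M$ be a JBW$^*$-algebra and $(\phi_n)$ a bounded sequence in $M_*$. There are a subsequence $(\phi_{\tau(n)})$, mutually orthogonal projections $p_n\in M$ and $\phi\in M_*$ such that:
\begin{enumerate}[$(a)$]
\item $\xi_n:=\phi_{\tau(n)}-\phi_{\tau(n)}P_2(p_n)$ converges weakly to $\phi$;
\item whenever $n_1<n_2<\cdots$, both $\frac1n\sum_{i\le n}\xi_{n_i}$ and $\frac1n\sum_{i\le n}\phi_{\tau(n_i)}$ converge to $\phi$ b.a.u.
\end{enumerate}
\end{theorem}

\begin{proof} Theorem \ref{t split}$(a)$ and the Eberlein--\v Smulian theorem give a subsequence satisfying $(a)$. Put $f_m=1-\sum_{n\ge m}p_n$. For $n\ge m$, the functionals $\xi_n$ and $\phi_{\tau(n)}$ agree on $M_2(f_m)$. Apply Theorem \ref{t null} successively to the restrictions of $(\xi_n-\phi)$ to the algebras $M_2(f_m)$, with $E=\mathrm{id}$, and pass to a diagonal subsequence.

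Given a further subsequence, a positive $\chi$ and $\eps>0$, choose $m$ with $\chi(1-f_m)<\eps/2$. There is then $e\le f_m$ with $\chi(f_m-e)<\eps/2$ for which the means of $(\xi_{n_i})$ satisfy \eqref{eq bau}. By Remark \ref{r diagonal}, the same $e$ works for the means of $(\phi_{\tau(n_i)})$.
\end{proof}

A JBW$^*$-triple has no order and no unit. We replace the subalgebras $M_2(e)$ by inner ideals, and express domination through the quantities $\|\theta Q(a)\|$, which are used in \cite{FPR} to define uniform integrability.

\begin{definition}\label{d triple} Let $W$ be a JBW$^*$-triple. A sequence $(\theta_n)$ in $W_*$ converges to $\theta\in W_*$ b.a.u. in the triple sense if, for every finite $\mathcal F\subseteq W_*$ and $\eps>0$, there are a weak$^*$-closed inner ideal $J$, a functional $\rho\in W_*$ and positive numbers $\delta_n\to0$ such that
$$\|\chi|_J\|>\|\chi\|-\eps\quad(\chi\in\mathcal F),\qquad\|(\theta_n-\theta)Q(a)\|\le\delta_n\|a\|_\rho^2\quad(a\in J,\ n\in\N).$$
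\end{definition}

For $W=L_\infty[0,1]$ we have $J=L_\infty(A)$ for a measurable set $A$, and the last inequality says that $|\theta_n-\theta|\le\delta_n|\rho|$ on $A$. By Egorov's theorem, we again recover almost everywhere convergence. For JBW$^*$-algebras, Lemma \ref{l cs} and the next lemma show that Definition \ref{d bau} implies Definition \ref{d triple}.

\begin{lemma}\label{l Q} Let $e$ be a projection in a JBW$^*$-algebra $M$, and let $\theta,\rho\in M_*$ with $\rho$ positive. If $|\theta(x)|\le\rho(x)$ for all $x\in M_2(e)^+$, then $\|\theta Q(a)\|\le4\|a\|_\rho^2$ for all $a\in M_2(e)$.
\end{lemma}

\begin{proof} If $\pm z\le y$ in $M_2(e)_{sa}$, then $|\theta(z)|\le\rho(y)$, because $z=\frac12(y+z)-\frac12(y-z)$. For $h\in M_2(e)_{sa}$ and $c\in M_{sa}$ with $\|c\|\le1$, we have $Q(h)c\in M_2(e)$ and $\pm Q(h)c\le h^2$. Hence $\|\theta Q(h)\|\le2\rho(h^2)$. For $a=h+ik$ with $h,k\in M_2(e)_{sa}$,
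$$Q(a)=Q(h)-Q(k)+\tfrac i2\big(Q(h+k)-Q(h-k)\big).$$
It follows that $\|\theta Q(a)\|\le4\rho(h^2+k^2)=4\|a\|_\rho^2$.
\end{proof}

Let $W$ be a weak$^*$-closed subtriple of a JBW$^*$-algebra $M$, and let $\rho\in M_*$ be positive. The canonical map from $M$ into the Hilbert space associated with $\|\cdot\|_\rho$ is weak$^*$-to-weak continuous. So Theorem \ref{t structure}$(c)$ gives $\rho'\in W_*$ with
\begin{equation}\label{eq restrict}
\|a\|_\rho\le\|a\|_{\rho'}\qquad(a\in W).
\end{equation}
Now let $W$ be any JBW$^*$-triple and $\theta\in W_*$. Embed $W$ as in Theorem \ref{t structure}$(b)$, extend $\theta$ to a normal functional, and use Lemma \ref{l Q} with $e=1$ together with \eqref{eq restrict}. We obtain $\rho\in W_*$ with $\|\theta Q(a)\|\le\|a\|_\rho^2$ for all $a\in W$. Therefore Remark \ref{r diagonal} also holds for Definition \ref{d triple}, with the inner ideal unchanged.

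\begin{proposition}\label{p triple} Every weakly null sequence $(\theta_k)$ in the predual of a JBW$^*$-triple $W$ has a subsequence such that the Ces\`aro means of each further subsequence converge to $0$ b.a.u. in the triple sense.
\end{proposition}

\begin{proof} Suppose first that $W$ is one of the summands in Theorem \ref{t structure}$(a)$. We claim that there is a system of finite index $(M,D,E)$ with three properties: $W$ is a weak$^*$-closed subtriple of $M$; $W$ is the range of a weak$^*$-continuous linear projection $\Pi$ on $M$; and $P_2(e)W\subseteq W$ for every projection $e\in D$.

If $W$ is a JBW$^*$-algebra, take $M=D=W$.

If $W=pV$, let $q=\operatorname{diag}(p,1)$ and $M=q\,\mathrm{Mat}_2(V)\,q$, and identify $W$ with the upper right corner. Let $D$ be the diagonal, and let $E$ and $\Pi$ be the natural compressions. With $u=\operatorname{diag}(p,-1)$ we have $x\le x+uxu=2E(x)$ for $x\ge0$. A diagonal projection $e=\operatorname{diag}(e_1,e_2)$ gives $P_2(e)W=e_1Ve_2\subseteq W$.

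If $W=L_\infty(\mu,C)$, embed $C$ as a subtriple of a finite-dimensional JB$^*$-algebra $B$. One can take a matrix algebra, or the exceptional Cartan factor of dimension $27$. Put $M=L_\infty(\mu,B)$ and $D=L_\infty(\mu)1$. Define $E$ and $\Pi$ pointwise, from a faithful state on $B$ and a linear projection of $B$ onto $C$. The constant $\kappa$ exists because $B$ is finite-dimensional. This proves the claim.

Apply Theorem \ref{t null} to $(\theta_k\Pi)$. Given a further subsequence, $\mathcal F$ and $\eps$, put $\chi_0=\sum_{\chi\in\mathcal F}|\chi\Pi|$. Choose a projection $e\in D$ for which the means satisfy \eqref{eq bau} and $20\|\chi_0\|^{1/2}\chi_0(1-e)^{1/2}<\eps$. Then
$$J=W\cap M_2(e)=P_2(e)W$$
is a weak$^*$-closed inner ideal of $W$. By Lemma \ref{l cs}, $\|\chi|_J\|>\|\chi\|-\eps$ for $\chi\in\mathcal F$. The required domination on $J$ follows from Lemma \ref{l Q} and \eqref{eq restrict}.

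In general, $W_*$ is the $\ell_1$-sum of the preduals of such summands, and the $\theta_k$ all vanish on all but countably many of them. A diagonal argument gives one subsequence which works in every summand. Given $\mathcal F$ and $\eps$, choose finitely many summands, say $d\ge1$, which carry all but $\eps/2$ of the norm of each $\chi\in\mathcal F$. Let $J$ be the sum of the inner ideals obtained in them with tolerance $\eps/(2d)$. Take the maximum of the $d$ null sequences, and combine the $d$ seminorms by Theorem \ref{t structure}$(c)$.
\end{proof}

\begin{theorem}\label{t triple} Let $W$ be a JBW$^*$-triple and $(\phi_n)$ a bounded sequence in $W_*$. There are a subsequence $(\phi_{\tau(n)})$, mutually orthogonal tripotents $e_n\in W$ and $\phi\in W_*$ such that:
\begin{enumerate}[$(a)$]
\item $\xi_n:=\phi_{\tau(n)}-\phi_{\tau(n)}P_2(e_n)$ converges weakly to $\phi$;
\item whenever $n_1<n_2<\cdots$, both $\frac1n\sum_{i\le n}\xi_{n_i}$ and $\frac1n\sum_{i\le n}\phi_{\tau(n_i)}$ converge to $\phi$ b.a.u. in the triple sense.
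\end{enumerate}
\end{theorem}

\begin{proof} By Theorem \ref{t split}$(b)$, we can write $\phi_{\tau(n)}=\xi'_n+\psi_n$, where $\xi'_n\to\phi$ weakly and the tripotents $e_n=s(\psi_n)$ are mutually orthogonal (with $s(0)=0$). Then $\xi_n=\xi_n'-\xi_n'P_2(e_n)$. Choose $x_n$ in the unit ball of $W_2(e_n)$ with $\xi_n'(x_n)=\|\xi_n'P_2(e_n)\|$. The $x_n$ are mutually orthogonal, so $\|\sum\alpha_nx_n\|\le\max|\alpha_n|$ for finite sums. Thus $\chi\mapsto(\chi(x_n))_n$ is a bounded operator from $W_*$ to $\ell_1$. By Schur's theorem it maps $(\xi_n')$ to a norm convergent sequence, whence $\xi_n'(x_n)\to0$. This proves $(a)$.

Let $u_m=\sum_{n\ge m}e_n$, a weak$^*$-convergent sum, and put $Z_m=W_0(u_m)$. For $n\ge m$, the functionals $\xi_n$ and $\phi_{\tau(n)}$ agree on $Z_m$. For $\chi\in W_*$, the number $\|u_m\|_\chi^2=\sum_{n\ge m}\|e_n\|_\chi^2$ is the tail of a convergent series. So $u_m\to0$ strong$^*$, and
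$$P_0(u_m)x=x-2\{u_m,u_m,x\}+Q(u_m)^2x\longrightarrow x$$
in the weak$^*$ topology, for each $x\in W$. As $P_0(u_m)$ is contractive, $\|\chi|_{Z_m}\|\to\|\chi\|$.

By the Peirce rules, $Q(a)=P_0(u_m)Q(a)P_0(u_m)$ for $a\in Z_m$. Hence inner ideals of $Z_m$ are inner ideals of $W$, and $\|\theta Q(a)\|$ is the same whether computed in $Z_m$ or in $W$. Also, for $\rho\in(Z_m)_*$, the functional $\rho P_0(u_m)\in W_*$ defines the same seminorm on $Z_m$ as $\rho$.

Apply Proposition \ref{p triple} successively to the restrictions of $(\xi_n-\phi)$ to the triples $Z_m$, and pass to a diagonal subsequence. Given a further subsequence, $\mathcal F$ and $\eps$, choose $m$ with $\|\chi|_{Z_m}\|>\|\chi\|-\eps/2$ for $\chi\in\mathcal F$. The inner ideal obtained in $Z_m$ with tolerance $\eps/2$ works for both sequences of means.
\end{proof}

\section{One-sided convergence in the presence of a trace}

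In this section $M$ is a von Neumann algebra with a faithful normal semifinite trace $\tr$, and we identify $M_*$ with $L_1(M)$; see \cite{FK}. Measurable operators $y_n$ converge to $y$ \emph{almost uniformly} (a.u.) if, for each $\eps>0$, there is a projection $e$ with $\tr(1-e)<\eps$ and $\|(y_n-y)e\|\to0$. This convergence is additive, since $\tr(1-e\wedge e')\le\tr(1-e)+\tr(1-e')$. A slight decrease of $e$ makes any finitely many of the operators $(y_n-y)e$ bounded. It follows that the Ces\`aro means of an a.u. convergent sequence converge a.u. to the same limit.\smallskip

We use stopping projections of the kind introduced by I. Cuculescu \cite{Cu} and C.J.K. Batty \cite{Ba}, keeping track of the error terms. Given $d_1,\dots,d_L\in L_2(M)$ and $\lambda>0$, put $T_0=0$, $q_0=1$ and
$$T_l=d_1+\dots+d_l,\qquad p_l=\ind_{(\lambda,\infty)}(|T_lq_{l-1}|),\qquad q_l=q_{l-1}-p_l .$$
Note that $p_l\le q_{l-1}$, and that $T_lq_l$ depends only on $d_1,\dots,d_l$ and $\lambda$.

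\begin{lemma}\label{l kolm} We have $\|T_lq_L\|\le\lambda$ for $1\le l\le L$, and
$$\lambda^2\tr(1-q_L)\le\sum_{l=1}^L\Big(\|d_l\|_2^2+2\,|\tr(d_l^*T_{l-1}q_{l-1})|\Big).$$
\end{lemma}

\begin{proof} By construction, $\|T_lq_l\|\le\lambda$ and $\lambda^2\tr(p_l)\le\|T_lp_l\|_2^2$. Moreover,
\begin{align*}
\|T_lp_l\|_2^2+\|T_lq_l\|_2^2&=\|T_lq_{l-1}\|_2^2\\
&\le\|T_{l-1}q_{l-1}\|_2^2+\|d_l\|_2^2+2\,|\tr(d_l^*T_{l-1}q_{l-1})| .
\end{align*}
Summing over $l$ finishes the proof.
\end{proof}

\begin{lemma}\label{l series} If $\sum_i\|z_i\|_1<\infty$, then $\sum_iz_i$ converges a.u. to its sum in $L_1(M)$.
\end{lemma}

\begin{proof} Consider first a finite family $z_1,\dots,z_L$. Let $\alpha=\sum_i\|z_i\|_1$ and $\lambda>0$. We claim that there is a projection $e$ with
\begin{equation}\label{eq series}
\tr(1-e)\le2\alpha/\lambda,\qquad\|(z_1+\dots+z_l)e\|\le\lambda\quad(1\le l\le L).
\end{equation}
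Let $z_i=u_i|z_i|$ be the polar decompositions. In $\mathrm{Mat}_L(M)$, with matrix units $\epsilon_{ij}$ and the unnormalised trace, put
$$d_i=u_i|z_i|^{1/2}\otimes\epsilon_{1i},\qquad b=\sum_i|z_i|^{1/2}\otimes\epsilon_{i1},\qquad R_l=\sum_{i\le l}1\otimes\epsilon_{ii}.$$
Form the projections $q_l$ for $(d_i)$ with threshold $\lambda^{1/2}$. By induction, $1-q_l\le R_l$. Indeed, if $1-q_{l-1}\le R_{l-1}$, then $q_{l-1}$ commutes with $R_l$, so $T_lq_{l-1}=T_lq_{l-1}R_l$ and $p_l\le R_l$. In the same way $T_{l-1}q_{l-1}=T_{l-1}q_{l-1}R_{l-1}$, while $d_lR_{l-1}=0$. So the error terms in Lemma \ref{l kolm} vanish, and $1-q_L$ has trace at most $\alpha/\lambda$.

The right support of $(1-q_L)b$ has the form $s\otimes\epsilon_{11}$. It is equivalent to a subprojection of $1-q_L$, so $\tr(s)\le\alpha/\lambda$. Let
$$e=(1-s)\wedge\ind_{[0,\lambda]}\Big(\sum_i|z_i|\Big),\qquad b'=b\,(e\otimes\epsilon_{11}).$$
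Then $\tr(1-e)\le2\alpha/\lambda$, $\|b'\|\le\lambda^{1/2}$ and $b'=q_Lb'$. Since $(z_1+\dots+z_l)e\otimes\epsilon_{11}=T_lb'=T_lq_Lb'$, we obtain \eqref{eq series}.

For an infinite series, choose $l_1<l_2<\cdots$ with $\sum_{i>l_m}\|z_i\|_1\le4^{-m}$. Apply \eqref{eq series} to the block $l_m<i\le l_{m+1}$ with $\lambda=2^{-m}$. This gives projections $e_m$ with $\tr(1-e_m)\le2^{1-m}$. For $e=\bigwedge_{m\ge m_0}e_m$ we have $\tr(1-e)\le2^{2-m_0}$, and $\|\sum_{i>l}z_ie\|\le3\cdot2^{-m}$ whenever $m\ge m_0$ and $l_m\le l<l_{m+1}$.
\end{proof}

The next proof follows the truncation scheme of Koml\'os \cite{Ko}. Lemma \ref{l series} handles the weak limits of the truncations.

\begin{theorem}\label{t trace} For every bounded sequence $(x_k)$ in $L_1(M)$ there are $x\in L_1(M)$ and a subsequence such that the Ces\`aro means of each further subsequence converge to $x$ a.u.
\end{theorem}

\begin{proof} Assume that $\|x_k\|_1\le1$. For $j\ge0$ put
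$$c_k^j=\ind_{(2^j,\infty)}(|x_k|),\qquad y_k^j=x_k(1-c_k^j),$$
and let $y_k^{-1}=0$. Then $\|y_k^j\|_2^2\le2^j$. Passing to a subsequence, we may assume that, for each $j$, $y_k^j\to w_j$ weakly in $L_2(M)$ and
$$\tr(c_k^j)\to\alpha_j,\qquad\|y_k^j\|_2^2\to\beta_j,\qquad\|y_k^j-y_k^{j-1}\|_1\to\gamma_j .$$
We have $\sum_j\|y_k^j-y_k^{j-1}\|_1=\|x_k\|_1$. Also $\sum_{2^j<s}2^j+\sum_{2^j\ge s}2^{-j}s^2\le4s$ for $s\ge0$. Fatou's lemma therefore gives
$$\sum_j\gamma_j\le1,\qquad\sum_j(2^j\alpha_j+2^{-j}\beta_j)\le4 .$$
Testing against contractions whose support has finite trace shows that $\|w_j-w_{j-1}\|_1\le\gamma_j$, where $w_{-1}=0$. By Lemma \ref{l series}, $w_j$ converges a.u. to some $x\in L_1(M)$.

For each $j$, the operators $d_k^j=y_k^j-w_j$ are weakly null in $L_2(M)$, and $\lim_k\|d_k^j\|_2^2\le\beta_j$. Choose positive $\delta_j\to0$ with $\sum_j\delta_j^{-2}2^{-j}(\beta_j+3)<\infty$, and set $\lambda_j=\delta_j2^j$. Select $m_1<m_2<\cdots$ inductively so that, whenever $2^j\le t$,
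$$\tr(c^j_{m_t})\le\alpha_j+4^{-j},\qquad\|d^j_{m_t}\|_2^2\le\beta_j+1,\qquad|\tr((d^j_{m_t})^*y)|\le1 .$$
Here $y$ runs over the finitely many operators $T_lq_l$ formed, with threshold $\lambda_j$, from the families $(d^j_m)_{m\in G}$, where $G\subseteq\{m_1,\dots,m_{t-1}\}$ is taken in increasing order and $l=|G|$.

Let $(k_n)$ be a subsequence of $(m_t)$, and write $j(n)=j$ for $2^j\le n<2^{j+1}$. Apply Lemma \ref{l kolm} to the $2^j$ operators $d^j_{k_n}$ with $j(n)=j$. We obtain a projection $q^{(j)}$ such that
$$\tr(1-q^{(j)})\le\delta_j^{-2}2^{-j}(\beta_j+3),\qquad\Big\|\sum_{i=2^j}^nd^j_{k_i}\,q^{(j)}\Big\|\le\lambda_j\quad(j(n)=j).$$
The projection $c^{(j)}=\bigvee_{j(n)=j}c^j_{k_n}$ has trace at most $2^j\alpha_j+2^{-j}$. Hence
$$e=\bigwedge_{j\ge j_0}\big(q^{(j)}\wedge(1-c^{(j)})\big)$$
satisfies $\tr(1-e)<\eps$ when $j_0$ is large. For $i\ge2^{j_0}$ we have $(x_{k_i}-w_{j(i)})e=d^{j(i)}_{k_i}e$, and so
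$$\Big\|\sum_{i=2^{j_0}}^n(x_{k_i}-w_{j(i)})e\Big\|\le\sum_{j\le j(n)}\delta_j2^j=o(n).$$
The finitely many initial terms become bounded after a slight decrease of $e$. Thus the means of $(x_{k_n}-w_{j(n)})$ tend to $0$ a.u. The means of $(w_{j(n)})$ tend to $x$ a.u., and the theorem follows.
\end{proof}

\begin{corollary} If the algebra in Theorem \ref{t algebra} is a semifinite von Neumann algebra, the subsequence can be chosen so that all the means in $(b)$ also converge to $\phi$ a.u.
\end{corollary}

\begin{proof} Apply Theorem \ref{t trace} to $(\xi_n)$ and then to $(\phi_{\tau(n)})$. It remains to check that if $A_n\to x\in L_1(M)$ a.u. and $A_n\to\phi$ b.a.u., then $x=\phi$.

Let $e$ be a projection satisfying \eqref{eq bau} for $(A_n)$. Choose projections $g_m$ with $\tr(1-g_m)<1/m$ and $\|(A_n-x)g_m\|\to0$. For $y\in M_2(e\wedge g_m)^+$ of finite trace, $\tr(A_ny)$ tends both to $\tr(xy)$ and to $\phi(y)$. By semifiniteness, $x-\phi$ vanishes on $M_2(e\wedge g_m)$. Since $\tr(e-e\wedge g_m)<1/m$, Lemma \ref{l cs} shows that $x-\phi$ vanishes on $M_2(e)$. We can choose $e$ so that the positive functional $|x-\phi|$ is arbitrarily small at $1-e$. A second application of Lemma \ref{l cs} then gives $x=\phi$.
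\end{proof}

In the commutative case, I. Berkes \cite{Be} showed that the subsequence in Koml\'os' theorem can be chosen so that the strong law survives every rearrangement. The proof of Proposition \ref{p core} uses the order of the indices, and it does not answer the following question.

\begin{question} Can the subsequence in Theorem \ref{t algebra} be chosen so that $(b)$ holds for every sequence $(n_i)$ of distinct indices?
\end{question}

\end{document}
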